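\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\sfX}{{\mathsf X}}
\newcommand{\lb}{\label}
\newcommand{\f}{\frac}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
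\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{oq}{Open Question}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Finite Gap Jacobi Matrices on Trees]{Finite Gap Jacobi Matrices on Trees:\\
The Szeg\H{o} Class and the Exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_0$ be a periodic Jacobi matrix on a tree, and perturb its parameters by at most $d_n$ at distance $n$
from a root. We prove that
\[
\sum_n n^{1/2}d_n^2<\infty
\]
implies a Szeg\H{o} condition inside every band, together with Szeg\H{o} asymptotics along rays. If the harmonic
measure on rays depends on the energy, this condition is exact: every monotone bound that violates it admits a
potential with no absolutely continuous spectrum. If it does not, $\sum d_n^2<\infty$ is enough, as on the line.
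For Schr\"odinger operators on trees with all degrees at least three, the second case occurs only for biregular
trees with an alternating potential. For all the others, the $\ell^2$ theorem of Deift--Killip and Killip--Simon
is false, and the critical power of decay is $3/4$ rather than $1/2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \lb{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We are concerned with how fast a perturbation of a finite gap operator has to decay for the spectral measure to
obey a Szeg\H{o} condition. Our operators are the periodic Jacobi matrices on trees \cite{ABS,CSZt}. Like the points
of an isospectral torus, they have finitely many bands and algebraic $m$-functions.

On the half-line, the answer is known. Christiansen, Simon, and Zinchenko \cite{CSZ2} described the Szeg\H{o} class
of a finite gap set and asked for an analog of the Killip--Simon theorem \cite{KS}. Following the periodic case
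\cite{DKS}, this was found by Yuditskii \cite{Yu}. It implies that for an $\ell^2$ perturbation of a point of the
torus, the logarithm of the spectral weight is locally integrable inside the bands. In particular, the a.c.\
spectrum survives, a phenomenon discovered by Deift--Killip \cite{DK}. Decay like $n^{-1/2}$ is not enough
\cite{KLS}. Denisov \cite{Den} showed that square summability along rays also preserves the a.c.\ spectrum of the
Laplacian on the Cayley tree; see also Kupin \cite{Ku}.

One might expect other periodic trees to be at least as stable. Indeed, Keller--Lenz--Warzel \cite{KLW1} found that
on nonregular trees of finite cone type, a.c.\ spectrum survives small perturbations that depend only on distance
and type, with no decay at all. We'll see that for general perturbations, these trees are less stable than the
line, and we'll find the exact condition.

Fix a finite connected graph which has no leaves and is not a cycle. Attach a number $a>0$ to each edge and a
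number $b\in\bbR$ to each vertex. Lifting these to the universal cover, a tree, we get the operator
\begin{equation} \lb{1.1}
(J_0\varphi)(u)=b_u\varphi(u)+\sum_{v\sim u}a_{uv}\varphi(v)
\end{equation}
Pick a root, $o$. We write $\abs{u}$ for the distance to $o$, and $v\succ u$ if $v$ is a child of $u$, in which case
$a_v\equiv a_{uv}$. A \emph{perturbation}, $J$, of $J_0$ is obtained by replacing $b_u$ by $b_u+V_u$ and $a_v^2$ by
$a_v^2(1+\eta_v)$, where $V_u\in\bbR$ and $\eta_v>-1$ are bounded. It is \emph{diagonal} if $\eta\equiv0$. Its size
is measured by
\begin{equation} \lb{1.2}
d_n=d_n(J)=\max_{\abs{u}=n}\Bigl(\abs{V_u}+\sum_{v\succ u}\abs{\eta_v}\Bigr)
\end{equation}
The spectral measure of $J$ and $\delta_o$ is written $w(E)\,dE+d\mu_{\rm s}(E)$, and the Green's functions of $J$
and $J_0$ are $G$ and $G_0$.

Let $J_{0,u}$ be the restriction of $J_0$ to $u$ and its descendants, and set
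\begin{equation} \lb{1.3}
m_u(z)=\jap{\delta_u,(J_{0,u}-z)^{-1}\delta_u}\qquad s_u=\sum_{v\succ u}a_v^2m_v
\end{equation}
so that $-1/m_u=z-b_u+s_u$. For $u\ne o$, these depend only on the \emph{type}, $e$, of $u$, that is, the directed
edge of the finite graph that lies under the edge from the parent of $u$ to $u$. Every type occurs among the
descendants of every vertex \cite{KoSu}.

The $m_e$ are algebraic functions \cite{ABS}, so they continue analytically from $\bbC_+$ across all but finitely
many real points. At a real point of analyticity, $\Ima m_u=\abs{m_u}^2\Ima s_u$. Hence the $\Ima m_e$ are either all
zero or all positive. The points where they are positive form finitely many open intervals, which we call the
\emph{bands}. Up to a finite set, their union is $\sigma(J_0)$.

For $E$ in a band, the numbers
\begin{equation} \lb{1.4}
p_v(E)=\f{a_v^2\Ima m_v(E)}{\Ima s_u(E)}\qquad v\succ u
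\end{equation}
are transition probabilities. They define a random ray $(u_0,u_1,\dots)$ with law $\bbP_E$ and expectation $\bbE_E$.
This harmonic measure tells us where the current emitted at the root goes. The types $e_k$ of the $u_k$ form an
irreducible finite Markov chain, with transition matrix $p_E(e,e')$.

\begin{definition}
A band is \emph{dispersive} if the matrix $p_E$ is not constant on it.
\end{definition}

Here are our main results.

\begin{theorem} \lb{T1.1}
Let $B$ be a band. Suppose that either
\begin{enumerate}
\item[(a)] $\sum_n n^{1/2}d_n(J)^2<\infty$, or
\item[(b)] $B$ is not dispersive and $\sum_n d_n(J)^2<\infty$.
\end{enumerate}
Then the local Szeg\H{o} condition holds, that is, for every compact interval $I\subset B$,
\begin{equation} \lb{1.5}
\int_I\log w(E)\,dE>-\infty
\end{equation}
Moreover, as $n\to\infty$,
\begin{equation} \lb{1.6}
\biggl|\f{G(o,u_n;E+i0)}{G_0(o,u_n;E+i0)}\biggr|
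\end{equation}
converges in measure with respect to $dE\,d\bbP_E$, $E\in B$, and the limit is a.e.\ finite and nonzero.
\end{theorem}

\begin{theorem} \lb{T1.2}
Let $\omega_n>0$ be nonincreasing, with
\begin{equation} \lb{1.7}
\sum_n n^{1/2}\omega_n^2=\infty
\end{equation}
Then there is a diagonal perturbation $J$, with $d_n(J)\le\omega_n$ and $d_n(J)\to0$, that has no a.c.\ spectrum in
any dispersive band.
\end{theorem}

\begin{theorem} \lb{T1.3}
Suppose that all degrees are at least three, and that either $a$ is constant or the tree is regular. If $a$ is
constant and, in addition, the degree of $u$ and $b_u$ depend only on the parity of $\abs{u}$, then no band is
dispersive. In every other case, all bands are dispersive.
\end{theorem}

Since compact perturbations preserve the essential spectrum, the first two theorems give:

\begin{corollary} \lb{C1.4}
Suppose all bands are dispersive, and let $\omega_n>0$ be nonincreasing. The following are equivalent:
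\begin{enumerate}
\item[(i)] $\sum_n n^{1/2}\omega_n^2<\infty$.
\item[(ii)] Every $J$ with $d_n(J)\le\omega_n$ obeys \eqref{1.5} in all bands.
\item[(iii)] Every diagonal perturbation with $d_n(J)\le\omega_n$ has some a.c.\ spectrum.
\end{enumerate}
In particular, decay $O(n^{-\gamma})$ always preserves the a.c.\ spectrum if and only if $\gamma>3/4$.
\end{corollary}

\begin{remarks}
1. Two examples to which the corollary applies are the free group on two generators with hopping $a_1\ne a_2$, and
the Laplacian on the tree of degree three plus the lift of any nonconstant potential on the complete graph $K_4$.
The threshold jumps from $1/2$ to $3/4$ no matter how weak that potential is.

\smallskip
2. Part (b) of Theorem~\ref{T1.1} is the analog of Denisov's theorem \cite{Den}, which is the closest earlier result.
Our use of Jensen's inequality along a random ray comes from there, and our use of semicontinuity of entropy comes
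from \cite{KS}. The new feature is that the law of the ray moves with $E$.

\smallskip
3. Corollary~\ref{C1.4} is an equivalence for classes of perturbations. It does not characterize an individual $J$
by its spectral measure in the manner of \cite{KS}, and we prove nothing at the band edges.
\end{remarks}

The exponent has a simple explanation. In a dispersive band, the first $n$ steps of a ray reveal the energy that
travels along it, with an error of order $n^{-1/2}$. The potential farther out on that ray can therefore be tuned
to a window of this width. A potential of size $\omega_n$ on $n$ consecutive sites has squared $\ell^2$ norm
$n\omega_n^2$. If its Fourier transform is concentrated in the window, it reflects a fraction $n^{3/2}\omega_n^2$ of
the current. Summing over dyadic $n$ gives \eqref{1.7}.

Reflection on each ray separately is not enough, because waves reflected with unrelated phases cancel where the rays
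merge. This is why weak disorder preserves a.c.\ spectrum \cite{FHS,KLW2}. So the reflections on different rays
must be kept in phase, for all energies at once. In the positive direction, the scale $n^{-1/2}$ is the height to
which a contour can be lifted before the analytic continuation of $\bbP_E$ becomes large.

\begin{oq}
Under (a), does a weighted form of \eqref{1.5} hold up to the band edges?
\end{oq}

Here is the plan. Section~\ref{s2} has the step-by-step sum rule, Section~\ref{s3} estimates its terms, and
Section~\ref{s4} proves Theorem~\ref{T1.1}. Section~\ref{s5} compares the tree with one-dimensional problems on its
rays. Section~\ref{s6} builds a weak mirror, and Section~\ref{s7} combines many of these to prove
Theorem~\ref{T1.2}. Theorem~\ref{T1.3} is proven in Section~\ref{s8}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Step-by-Step Sum Rules} \lb{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

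Let $M_u$ be the analog of $m_u$ for $J$. Coefficient stripping reads
\begin{equation} \lb{2.1}
-\f1{M_u}=z-b_u-V_u+S_u\qquad S_u=\sum_{v\succ u}a_v^2(1+\eta_v)M_v
\end{equation}
These Herglotz functions have finite, nonzero boundary values a.e. On a band, set
\begin{equation} \lb{2.2}
t_u=\f{\Ima S_u}{\Ima s_u}\qquad g_v=(1+\eta_v)\biggl|\f{M_v}{m_v}\biggr|^2
\end{equation}
The imaginary part of \eqref{2.1} gives $t_u=\sum_{v\succ u}p_vg_vt_v$. Thus, for a.e.\ $E$,
\begin{equation} \lb{2.3}
X_n=t_{u_n}\prod_{j=1}^n g_{u_j}
=t_{u_n}\biggl|\f{m_o}{M_o}\biggr|^2\,\biggl|\f{G(o,u_n)}{G_0(o,u_n)}\biggr|^2
\end{equation}
is a nonnegative martingale under $\bbP_E$. The second equality is the usual product formula for Green's functions
on a tree.

Fix $[E_-,E_+]$ inside a band. Put $\Pi(z)=(z-E_-)^6(E_+-z)^6$, and for a function $h$ of the energy and the ray, write
\begin{equation} \lb{2.4}
\jap{h}=\int_{E_-}^{E_+}\Pi(E)\,\bbE_E(h)\,dE
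\end{equation}
Continue $m_u$ and $s_u$ across this interval, and let $m_u^*(z)=\ol{m_u(\bar z)}$ and $s_u^*(z)=\ol{s_u(\bar z)}$.
Choose $y_0\in(0,1)$ so that on the rectangle
\[
\calR=\{E+iy\mid E_-\le E\le E_+,\ 0\le y\le y_0\}
\]
these functions are analytic, with $\Ima m_u\ge c$ and $\Ima m_u^*\le-c$ for some $c>0$. Then
\[
p_v(z)=\f{a_v^2(m_v-m_v^*)}{s_u-s_u^*}
\]
continues \eqref{1.4} to $\calR$, and $\sum_{v\succ u}p_v(z)=1$.

In the rest of this section, the perturbation is finitely supported. By \eqref{2.1}, $M_u$ and $S_u$ are then
analytic near $\calR$, with positive imaginary part. Define
\begin{gather}
x_v=\f{M_v-m_v}{m_v-m_v^*}\qquad \xi_u=\f{S_u-V_u-s_u}{s_u-s_u^*} \lb{2.5}\\
\ell_v=\tfrac12\log(1+\eta_v)+\log(1+x_v) \lb{2.6}\\
\iota_u=\f{V_u-\f12\sum_{v\succ u}\eta_va_v^2(m_v+m_v^*)}{s_u-s_u^*} \lb{2.7}\\
F_u=\sum_{v\succ u}p_v\ell_v-\log(1+\xi_u)-\iota_u \lb{2.8}
\end{gather}
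Both $1+x_v$ and $1+\xi_u$ are ratios of two numbers whose imaginary parts are bounded below by a positive
constant. So the principal logarithms are analytic near $\calR$.

\begin{theorem}[Step-by-step sum rule] \lb{T2.1}
For $j\ge1$,
\begin{equation} \lb{2.9}
\jap{\log g_{u_j}}=2\Real\bigl[\jap{\ell_{u_j}}-\jap{\ell_{u_{j+1}}}+\jap{F_{u_j}}\bigr]
\end{equation}
Also, $t_u-1=2\Real\xi_u$ on $[E_-,E_+]$.
\end{theorem}

\begin{proof}
By \eqref{2.1} and its analogs for $m$ and $m^*$,
\[
\f{M_u-m_u^*}{M_um_u^*}=S_u-V_u-s_u^*\qquad \f{m_u-m_u^*}{m_um_u^*}=s_u-s_u^*
\]
Dividing, we find $M_u/m_u=(1+x_u)/(1+\xi_u)$, so $\log g_u=2\Real[\ell_u-\log(1+\xi_u)]$. Since $\iota_u$ is purely
imaginary on the real axis, averaging gives \eqref{2.9}. The last claim follows from $s_u-s_u^*=2i\Ima s_u$.
\end{proof}

\begin{lemma} \lb{L2.2}
Let $h_u$, $\abs{u}=j$, be analytic near $\calR$, and let $0<Y\le y_0$. If $jY^2\le2$, or if the band is not
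dispersive, then
\begin{equation} \lb{2.10}
\abs{\jap{h_{u_j}}}\le C\max_E\bbE_E\abs{h_{u_j}(E+iY)}+C\int_0^Yy^6\max_{E,\,\abs{u}=j}\abs{h_u(E+iy)}\,dy
\end{equation}
Here $E$ runs over $[E_-,E_+]$, and $C$ is independent of $j$ and $Y$.
\end{lemma}

\begin{proof}
Let $P_u(z)$ be the product of the $p_v(z)$ along the path from $o$ to $u$. There are finitely many different
functions $p_v$, and they are positive on the real axis. Hence $\log\abs{p_v(E+iy)}=\log p_v(E)+O(y^2)$, and
\[
\abs{P_u(E+iy)}\le e^{Cjy^2}P_u(E)
\]
If the band is not dispersive, all factors after the first are constant, and the exponential can be replaced by a
constant. Now move $\int\Pi P_uh_u\,dz$ to the other three sides of the rectangle of height $Y$, and sum over $u$.
On the vertical sides, $\abs{\Pi}\le Cy^6$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates off the Real Axis} \lb{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

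Let $J$ obey the hypotheses of Theorem~\ref{T1.1}. A \emph{truncation} of $J$ is obtained by setting $V$ and $\eta$
equal to zero outside a ball about $o$. All constants in this section are uniform over truncations.

\begin{proposition} \lb{P3.1}
There is a sequence $\veps_n\downarrow0$ such that, for every truncation and every $n\ge0$,
\begin{equation} \lb{3.1}
\sum_{j\ge n}\abs{\jap{F_{u_j}}}+\sup_{j\ge n}\bigl(\abs{\jap{\ell_{u_{j+1}}}}+\abs{\jap{\xi_{u_j}}}\bigr)\le\veps_n
\end{equation}
\end{proposition}

\begin{proof}
Since $\abs{M_v}\le1/y$, we have
\begin{equation} \lb{3.2}
\abs{\ell_v}+\abs{F_u}\le C\log(2/y)\qquad \abs{\xi_u}\le C/y
\end{equation}
on $\calR$. By Lemma~\ref{L2.2}, each single term in \eqref{3.1} is bounded, so we only need to consider large $n$.

Let $\abs{u}=j$, and let sums and maxima over $v,v'$ run over the children of $u$. From the definitions,
\[
\xi_u=\sum p_vx_v+\tfrac12\sum p_v\eta_v-\iota_u+\sum p_v\eta_vx_v
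\]
Expand the logarithms in \eqref{2.8} about $\sum p_vx_v$. The linear terms cancel, because $\sum p_v=1$. So if $d_j$
and the $x_v$ are small enough,
\begin{equation} \lb{3.3}
\abs{F_u}\le C\bigl(\max\abs{x_v-x_{v'}}^2+d_j\max\abs{x_v}+d_j^2\bigr)
\end{equation}

\smallskip
\emph{Case} (a). Let $N$ be a large power of $2$, and set
\[
Y=N^{-1/2}\qquad \Delta_N=N^{1/2}\sum_{j\ge N}d_j^2
\]
By hypothesis, the sum of $\Delta_N$ over all such $N$ is finite. We work at $z=E+iY$.

As in \cite{FHS,KLW1}, we use hyperbolic geometry. The function $\Gamma(Z)=\abs{Z}^2/(1+\Ima Z)$ is convex on
$\{\Ima Z>-1\}$. Near $0$, it is uniformly convex and its square root is Lipschitz. Put
\[
Z_u=\f{M_u-m_u}{\Ima m_u}\qquad \gamma_u=\Gamma(Z_u)=\f{\abs{M_u-m_u}^2}{\Ima M_u\,\Ima m_u}
\qquad \rho_j=\max_{\abs{u}=j}\gamma_u^{1/2}
\]
The ratio defining $\gamma_u$ is unchanged if we apply an automorphism of $\bbC_+$ to both $M_u$ and $m_u$. So
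\eqref{2.1} gives
\begin{equation} \lb{3.4}
\gamma_u=\Gamma\biggl(\sum q_vZ_v+\f{\sum\eta_va_v^2M_v-V_u}{Y+\Ima s_u}\biggr)
\qquad q_v=\f{a_v^2\Ima m_v}{Y+\Ima s_u}
\end{equation}
Notice that $\sum q_v\le1-cY$ and $q_v=p_v(E)+O(Y)$.

If $\rho_{j+1}$ and $d_j$ are small, convexity and $\Gamma(0)=0$ show that $\rho_j\le(1-cY)\rho_{j+1}+Cd_j$, with a
new $c>0$. Since $\rho_j=0$ beyond the support of the truncation, downward induction gives, for $j\ge N$,
\begin{equation} \lb{3.5}
\rho_j\le C\sum_{i\ge j}(1-cY)^{i-j}d_i\le C\Delta_N^{1/2}
\end{equation}
The second inequality is the Schwarz inequality. For $N$ large, it supplies the smallness that the induction needs.
By Young's inequality, we also get
\begin{equation} \lb{3.6}
\sum_{j\ge N}\beta_j\le C\Delta_N\qquad\text{where}\quad \beta_j=Y\rho_{j+1}^2+d_j\rho_{j+1}+d_j^2
\end{equation}

Next, replace $q_v$ by $p_v(E)$ in \eqref{3.4} and use uniform convexity. The $p_v(E)$ are bounded below, so
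\[
\gamma_u\le\sum p_v(E)\gamma_v-c\max\abs{Z_v-Z_{v'}}^2+C\beta_j
\]
Since $2ix_v=Z_v(1+O(Y))$, \eqref{3.3} becomes
\[
\abs{F_u}\le C\Bigl(\sum p_v(E)\gamma_v-\gamma_u\Bigr)+C'\beta_j
\]
The first term telescopes under $\bbE_E$. By \eqref{3.5} and \eqref{3.6},
\[
\sum_{N\le j<2N}\bbE_E\abs{F_{u_j}(E+iY)}\le C\rho_{2N}^2+C\Delta_N\le C\Delta_N
\]
For the same $j$, we have $\abs{\ell_{u_{j+1}}}+\abs{\xi_{u_j}}\le C\Delta_N^{1/2}$ at height $Y$. Now apply
Lemma~\ref{L2.2}. By \eqref{3.2}, the integral in \eqref{2.10} is $O(N^{-3})$ for each $j$. Summing over $N$
proves \eqref{3.1}.

\smallskip
\emph{Case} (b). By the Combes--Thomas bound, the restriction of $(J_{0,u}-z)^{-1}\delta_u$ to the vertices at
distance $k$ from $u$ has norm at most $Cy^{-1}e^{-cyk}$. The resolvent identity then gives
\[
\max_{\abs{u}=j}\abs{x_u}\le Cy^{-2}\sum_{i\ge j}e^{-cy(i-j)}d_i
\]
By \eqref{3.2} and \eqref{3.3}, we always have $\abs{F_u}\le C\log(2/y)(\max\abs{x_v}^2+d_j^2)$. Hence
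\[
\sum_{j\ge n}\max_{\abs{u}=j}\abs{F_u}\le Cy^{-6}\log(2/y)\sum_{j\ge n}d_j^2
\]
Likewise, $\abs{\ell_{u_{j+1}}}+\abs{\xi_{u_j}}\le Cy^{-3}(\sum_{i\ge j}d_i^2)^{1/2}$. Lemma~\ref{L2.2} with $Y=y_0$
completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Szeg\H{o} Condition and Szeg\H{o} Asymptotics} \lb{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Consider first a truncation. By Theorem~\ref{T2.1} and Proposition~\ref{P3.1}, for $k\ge n\ge0$,
\begin{equation} \lb{4.1}
\Bigl|\sum_{j=n+1}^k\jap{\log g_{u_j}}\Bigr|\le6\veps_n\qquad \jap{t_{u_n}-1}\le2\veps_n
\end{equation}
For $k$ large, $t_{u_k}=1$. So Jensen's inequality for the martingale \eqref{2.3}, conditioned on $u_n$, gives
\begin{equation} \lb{4.2}
\jap{\log t_{u_n}}\ge-6\veps_n
\end{equation}

We claim that \eqref{4.1} and \eqref{4.2} hold for $J$ itself. Each involves only finitely many vertices. As the
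truncation is removed, $M_u$ and $S_u$ converge on $\bbC_+$, and the associated measures converge weakly. The
functions $\log M_u$ have bounded imaginary parts, so by the M.~Riesz theorem, $\log\abs{M_u}$ converges weakly in
$L^2([E_-,E_+])$. This handles the first bound in \eqref{4.1}. The second bound persists because the truncated
measures are purely a.c.\ on the band, and discarding the singular part of the limit only decreases the left side.
Finally, \eqref{4.2} persists because relative entropy is weakly upper semicontinuous
\cite[Thm.~2.3.4]{OPUC1}.

We have $\pi w=\abs{M_o}^2t_o\Ima s_o$, and $\log\abs{M_o}$ is locally integrable. So \eqref{4.2} with $n=0$ proves
\eqref{1.5} for every $I\subset(E_-,E_+)$.

Next, \eqref{4.1} and \eqref{4.2} give
\[
\jap{\log X_n}\ge-12\veps_0\qquad \jap{X_n}=\jap{t_o}<\infty
\]
Hence $\jap{\abs{\log X_n}}$ is bounded. By the martingale convergence theorem and Fatou's lemma, $X_n$ converges
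a.e.\ to a finite, nonzero limit. Also,
\[
\jap{t_{u_n}-1-\log t_{u_n}}\le8\veps_n\to0
\]
so $t_{u_n}\to1$ in measure. By \eqref{2.3}, the ratio \eqref{1.6} converges as claimed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to Rays} \lb{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to Theorem~\ref{T1.2}. From now on, perturbations are diagonal. Rays start at an arbitrary fixed vertex
$u_0$ and move away from $o$, and $\calF_k$ is the $\sigma$-algebra of the first $k$ steps. For $E$ in a band, set
\[
\theta_e(E)=2\arg m_e(E)\qquad \Theta_k(E)=\sum_{j=1}^k\theta_{e_j}(E)
\]
We attach to each ray the matrices $T_0=1$ and $T_k=T_{k-1}(1+H_k)$, where
\begin{equation} \lb{5.1}
H_k=\f{V_{u_k}}{2\Ima s_{e_k}(E)}\begin{pmatrix}-i&ie^{i\Theta_k(E)}\\-ie^{-i\Theta_k(E)}&i\end{pmatrix}
\end{equation}
They lie in $SU(1,1)$, which acts on $\bbD$ by M\"obius maps. Matrix norms are Hilbert--Schmidt norms. The hyperbolic
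cosine of the distance in $\bbD$,
\[
\ch(r,r')=1+\f{2\abs{r-r'}^2}{(1-\abs{r}^2)(1-\abs{r'}^2)}
\]
is invariant, and $\ch(T(0),0)=\f12\norm{T}^2$. Define the reflection coefficient at $u$ by
\begin{equation} \lb{5.2}
r_u=\f{S_u-s_u}{S_u-\bar s_u}
\end{equation}

The next result says that if the rays have nearly the same reflection coefficient, then so does the tree.

\begin{theorem} \lb{T5.1}
Suppose $V_{u_k}=0$ for $k>N$ on every ray. Then for each $D\in SU(1,1)$,
\begin{equation} \lb{5.3}
\ch(r_{u_0},D(0))\le\tfrac12\,\bbE_E\norm{D^{-1}T_N}^2
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi(x)=x/(1+x)$, which maps $\{\Real x>-\f12\}$ onto $\bbD$. With $x_v$ and $\xi_v$ as in \eqref{2.5}, we have,
by \eqref{2.1},
\[
r_u=\phi\Bigl(\sum_{v\succ u}p_vx_v\Bigr)\qquad \phi(x_v)=e^{i\theta_v}\phi(\xi_v)\qquad
\xi_v=\phi^{-1}(r_v)+\f{iV_v}{2\Ima s_v}
\]
The map $r\mapsto\phi(\phi^{-1}(r)+i\beta)$ has the matrix
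$\left(\begin{smallmatrix}1-i\beta&i\beta\\-i\beta&1+i\beta\end{smallmatrix}\right)$. So if we put
$y_k=T_k(e^{i\Theta_k}r_{u_k})$, then
\[
y_k=T_k\Bigl(e^{i\Theta_k}\phi\Bigl(\sum_{v\succ u_k}p_vx_v\Bigr)\Bigr)\qquad
y_{k+1}=T_k\bigl(e^{i\Theta_k}\phi(x_{u_{k+1}})\bigr)
\]
For fixed $x'$, the function
\[
\ch(\phi(x),\phi(x'))=1+\f{2\abs{x-x'}^2}{(1+2\Real x)(1+2\Real x')}
\]
is convex in $x$. By invariance of $\ch$, it follows that $\ch(y_k,D(0))$ is a submartingale. Since $y_0=r_{u_0}$ and
$y_N=T_N(0)$, we get \eqref{5.3}.
\end{proof}

Let $\pi_E$ be the stationary distribution of the chain of types. We call a compact interval $I$ in a dispersive
band \emph{admissible} if:
\begin{enumerate}
\item[(A1)] For some pair of types $(e,e')$, the function $\vartheta(E)=\pi_E(e)p_E(e,e')$ has nonvanishing
derivative on $I$.
\item[(A2)] $\sum_e\pi_E(e)\theta_e'(E')\ge c_0>0$ for all $E,E'\in I$.
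\item[(A3)] For $E\in I$ and $j=\pm1,\pm2$, the matrix $\calP_j(e,e')=p_E(e,e')e^{ij\theta_{e'}(E)}$ does not have
the eigenvalue $1$.
\end{enumerate}

\begin{lemma} \lb{L5.2}
All but countably many points of a dispersive band are interior points of admissible intervals.
\end{lemma}

\begin{proof}
The functions $\pi_E(e)p_E(e,e')$ are real analytic. They determine $p_E$, so they are not all constant. This takes
care of (A1).

At $z=E+iy$, we have
\[
\sum_{v\succ u}\f{a_v^2\abs{m_u}^2\Ima m_v}{\Ima m_u}=1-\f{y}{y+\Ima s_u}
\]
Differentiate at $y=0$. With $h_e=\partial_y\log\Ima m_e$, the Cauchy--Riemann equations give
\[
-\theta_e'+\sum_{e'}p_E(e,e')h_{e'}-h_e=-\f1{\Ima s_e}
\]
Averaging over $\pi_E$ shows that $\sum_e\pi_E(e)\theta_e'(E)>0$. So (A2) holds on short intervals.

A stationary distribution is a positive combination of counting measures on cycles of the chain. So there is a cycle
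along which $\sum\theta_e(E)$ is not constant. Suppose that $\calP_j\varphi=\varphi\ne0$. By irreducibility and the
maximum principle, $\abs{\varphi}$ is constant and $\varphi(e)=e^{ij\theta_{e'}}\varphi(e')$ for every allowed
transition. The sum along our cycle then lies in $\pi\bbZ$, and this happens only at isolated $E$.
\end{proof}

We'll use the standard concentration bound for a finite irreducible chain, which follows from Poisson's equation and
Azuma's inequality. If $\abs{h}\le1$ and $\bar h$ is the stationary mean of $h(e_{k-1},e_k)$, then for $n,l\ge1$,
uniformly in $E\in I$,
\begin{equation} \lb{5.4}
\bbP_E\Bigl(\Bigl|\sum_{k=n+1}^{n+l}h(e_{k-1},e_k)-l\bar h\Bigr|\ge t\Bigm|\calF_n\Bigr)\le Ce^{-ct^2/l}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Weak Mirror} \lb{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an admissible interval $I$ and a smooth $\chi\colon\bbR\to[0,1]$ supported in $[-1,1]$. Choose
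$K>\max_{e,I}\abs{\theta_e'}$ and an integer $K_1$ with $(K_1-2)c_0\ge10K$. The mirror has four parameters: a large
integer $n$, a width $A\ge1$, a strength $\lambda\in(0,1]$, and a phase $\alpha$. It occupies the steps
$n<k\le K_1n$ of each ray. Constants $C$ and $c$ depend only on $I$ and $\chi$. The constants in $O(\cdot)$, and the
meaning of ``$n$ large,'' may also depend on $A$.

\smallskip
\emph{Reading the energy.} Divide $I$ into equal intervals, called \emph{cells}, of length $2h$, where
$An^{-1/2}\le h\le2An^{-1/2}$. Compute the frequency of the pair in (A1) among $(e_{k-1},e_k)$, $n<k\le2n$. Let
$\hat E\in I$ be the point where $\vartheta$ is closest to this frequency, and let $E_*$ be the center of the cell
containing $\hat E$. By \eqref{5.4},
\begin{equation} \lb{6.1}
\bbP_E(\abs{\hat E-E}\ge t\mid\calF_n)\le Ce^{-cnt^2}
\end{equation}

\smallskip
\emph{The potential.} To keep different rays in phase, we measure position by the clock
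\[
\tau_k=\Theta_k'(E_*)\qquad\text{with increments}\qquad \sigma_k=\theta_{e_k}'(E_*)
\]
The increments need not be positive. With $L=2Kn$ and $\nu=\lambda(h/2L)^{1/2}$, let
\begin{equation} \lb{6.2}
f_\alpha(\tau)=\nu\,\chi\Bigl(\f{\tau-2L}{L}\Bigr)\exp\Bigl(i\alpha+\f{ih}{2L}(\tau-2L)^2\Bigr)
\end{equation}
Its frequency sweeps once through $[-h,h]$, as in the Landau--Zener problem \cite{Ze}. For $2n<k\le K_1n$, set
\begin{equation} \lb{6.3}
V_{u_k}=4\sigma_k\,\bigl(\Ima s_{e_k}(E_*)\bigr)\,\Ima\bigl(f_\alpha(\tau_k)e^{-i\Theta_k(E_*)}\bigr)
\end{equation}
and let $V_{u_k}=0$ for all other $k$. The right side depends only on the path to $u_k$, so this defines a potential
on the tree. It obeys
\begin{equation} \lb{6.4}
\abs{V}\le C_1\lambda A^{1/2}n^{-3/4}
\end{equation}
Note that $f_\alpha(\tau_k)=0$ for $k\le2n$. Let $T=T_{K_1n}$ be the matrix of this potential at energy $E\in I$.

\smallskip
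\emph{The model.} Write $\sfX(z)=\left(\begin{smallmatrix}0&z\\\bar z&0\end{smallmatrix}\right)$. Given $E$ and $E_*$,
let
\[
\zeta=\f{\sum_e\pi_E(e)(\theta_e(E)-\theta_e(E_*))}{\sum_e\pi_E(e)\theta_e'(E_*)}=E-E_*+O(\abs{E-E_*}^2)
\]
and define $\psi_k$ by
\begin{equation} \lb{6.5}
\Theta_k(E)-\Theta_k(E_*)=\zeta\tau_k+\psi_k
\end{equation}
For fixed $E_*$, the increments of $\psi_k$ are functions of $e_k$ of size $O(\abs{E-E_*}^2)$, and they have mean zero
under $\pi_E$. Let $D(\tau)\in SU(1,1)$ solve
\begin{equation} \lb{6.6}
D'=D\,\sfX(f_\alpha(\tau)e^{i\zeta\tau})\qquad D(-\infty)=1
\end{equation}
and put $\calD(E_*,\alpha)=D(+\infty)$. The diagonal of this matrix does not depend on $\alpha$, and its $(1,2)$
entry is proportional to $e^{i\alpha}$.

\begin{lemma} \lb{L6.1}
There is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$ and $n$ large, $\sup_\tau\norm{D(\tau)}\le C$ and
\begin{equation} \lb{6.7}
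\norm{\calD(E_*,\alpha)-1-\sfX(\varrho)}\le C(\lambda^2+n^{-1/5})
\end{equation}
for some $\varrho$ with $\abs{\varrho}=\sqrt\pi\,\lambda\,\chi(-\zeta/h)$.
\end{lemma}

\begin{proof}
Substitute $s=(h/2L)^{1/2}(\tau-2L+\zeta L/h)$. After conjugation by a constant diagonal unitary, \eqref{6.6}
becomes
\[
\f{dD}{ds}=D\,\sfX(\lambda\chi_1(s)e^{is^2})\qquad \chi_1(s)=\chi\Bigl(\f{s}{L_1}-\f\zeta h\Bigr)
\]
where $L_1=(hL/2)^{1/2}\ge cn^{1/4}$. Let $\kappa(s)=\int_{-\infty}^se^{it^2}dt$ for $s<0$, and
$\kappa(s)=-\int_s^\infty e^{it^2}dt$ for $s>0$. Then $\kappa$ is bounded, $\kappa(s)=e^{is^2}/(2is)+O(\abs{s}^{-3})$,
and $\kappa(0-)-\kappa(0+)=\sqrt\pi\,e^{i\pi/4}$.

Set $D_1=D(1-\sfX(\lambda\chi_1\kappa))$. For $s\ne0$,
\begin{align*}
D_1'&=-D\bigl[\sfX(\lambda\chi_1e^{is^2})\sfX(\lambda\chi_1\kappa)+\sfX(\lambda\chi_1'\kappa)\bigr]\\
&=D_1\Bigl[\f{\lambda^2\chi_1^2}{2s}\,1_{\abs{s}>1}\diag(-i,i)+R(s)\Bigr]
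\end{align*}
where
\[
\int\norm{R}\,ds\le C(\lambda^2+L_1^{-1}\log L_1)\le C(\lambda^2+n^{-1/5})
\]
So on each half-line, the evolution of $D_1$ is a diagonal unitary up to an error of this size. In particular, $D$
is bounded. At $s=0$, $D_1$ is multiplied by $1+\sfX(\sqrt\pi\,e^{i\pi/4}\lambda\chi_1(0))$, up to an error
$C\lambda^2$. Finally, $\abs{\int_{\abs{s}>1}\chi_1^2\,ds/s}\le C$, since the truncated Hilbert transforms of $\chi^2$
are uniformly bounded. So the product of the two unitaries is within $C\lambda^2$ of $1$, and \eqref{6.7} follows.
\end{proof}

To compare $T$ with the model, we use the familiar device of splitting off a coboundary and a martingale difference.

\begin{lemma} \lb{L6.2}
Let $Z_0=1$ and $Z_k=Z_{k-1}(1+A_k)$ for $1\le k\le N$. Suppose that
\[
A_k=Q_{k-1}-Q_k+B_k+R_k
\]
where all these $2\times2$ matrices are adapted, the $B_k$ are martingale differences,
$\norm{A_k},\norm{B_k}\le a$, $\norm{Q_k}\le q$, and $\norm{R_k}\le\veps$. If
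\[
\varkappa\equiv q+N^{1/2}a+N(aq+\veps)\le\tfrac12
\]
then $\bbE\norm{Z_N-1}^2\le C\varkappa^2$.
\end{lemma}

\begin{proof}
For $W_k=Z_k(1+Q_k)$, we have $\norm{Z_k}\le2\norm{W_k}$ and
\[
W_k-W_{k-1}=Z_{k-1}(B_k+R_k+A_kQ_k)
\]
Hence $\bbE\norm{W_k}^2\le(1+C(a^2+aq+\veps))\,\bbE\norm{W_{k-1}}^2$, so $\bbE\norm{Z_k}^2\le C$. Now sum the
increments, using orthogonality of the $Z_{k-1}B_k$ and the triangle inequality for the other terms.
\end{proof}

\begin{proposition} \lb{P6.3}
Let $\hat D=\calD(E_*,\alpha+\psi_{2n})$ if $\abs{E-E_*}\le n^{-0.49}$, and $\hat D=1$ otherwise. Then, uniformly in
$E\in I$, $\alpha$, and $\lambda\le\lambda_0$,
\begin{equation} \lb{6.8}
\bbE_E\bigl(\norm{T-\hat D}^2\bigm|\calF_n\bigr)=O(n^{-1/10})
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{6.4}, we always have $\norm{T}\le\exp(O(n^{1/4}))$. So events of conditional probability
$O(\exp(-n^{1/3}))$ are negligible. Let $\Delta=\abs{E-E_*}$. By \eqref{6.1}, the event $\Delta>n^{-0.3}$ is
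negligible.

Condition on $\calF_{2n}$, which fixes $E_*$, and suppose that $\Delta\le n^{-0.3}$. We say a term is \emph{small} if
it is $O(\nu n^{-0.3})$. The sum of $O(n)$ small terms is $O(n^{-1/20})$. Write $\Theta_k=\Theta_k(E)$, and let
\[
\hat f_k=f_\alpha(\tau_k)\,e^{i(\Theta_k-\Theta_k(E_*))}
\]
Then $\hat f_k-\hat f_{k-1}$ is small. Inserting \eqref{6.3} in \eqref{5.1}, we find that, up to a small term,
\begin{equation} \lb{6.9}
H_k=\sigma_k\sfX(\hat f_k)-\sigma_k\sfX\bigl(\ol{\hat f_k}\,e^{2i\Theta_k}\bigr)
+2\sigma_k\Ima\bigl(\hat f_ke^{-i\Theta_k}\bigr)\diag(-i,i)
\end{equation}

The last two terms are sums of \emph{oscillating terms}. By this we mean expressions $\sigma_ke^{ij\Theta_k}\Phi_k$
with $j\in\{\pm1,\pm2\}$, where $\Phi_k=O(\nu)$ is an adapted matrix and $\Phi_k-\Phi_{k-1}$ is small. To treat one,
use (A3) to solve $\varphi-\calP_j\varphi=\theta'(E_*)$. Put $Y_k=\varphi(e_k)e^{ij\Theta_k}$ and
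$\hat Y_k=\bbE_E(Y_{k+1}\mid\calF_k)$. These are bounded, and $\sigma_ke^{ij\Theta_k}=Y_k-\hat Y_k$. So the
oscillating term equals
\begin{equation} \lb{6.10}
(\Phi_{k-1}\hat Y_{k-1}-\Phi_k\hat Y_k)+\Phi_{k-1}(Y_k-\hat Y_{k-1})+(\Phi_k-\Phi_{k-1})Y_k
\end{equation}
This has the form required by Lemma~\ref{L6.2}, with $a,q=O(\nu)$ and $R_k$ small.

\smallskip
\emph{Case 1: $\Delta\le n^{-0.49}$.} Let $D$ solve \eqref{6.6} with phase $\alpha+\psi_{2n}$, and let
$Z_k=T_kD(\tau_k)^{-1}$, so that $Z_{2n}=1$. The coefficient in \eqref{6.6} has a small derivative, and $D$ is
bounded. Therefore $Z_k=Z_{k-1}(1+A_k)$, where, up to a small term,
\[
A_k=D(\tau_{k-1})\bigl[H_k-\sigma_k\sfX\bigl(\hat f_ke^{-i(\psi_k-\psi_{2n})}\bigr)\bigr]D(\tau_{k-1})^{-1}
\]
Stop at the first $k$ with $\abs{\psi_k-\psi_{2n}}>n^{-0.3}$. Up to and including that time, the first term of
\eqref{6.9} cancels, apart from a small term. So $A_k$ is a sum of oscillating terms and small terms. By
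\eqref{6.10} and Lemma~\ref{L6.2}, the stopped process obeys $\bbE_E\norm{Z_{K_1n}-1}^2=O(n^{-1/10})$.

The increments of $\psi_k$ have mean zero and size $O(n^{-0.98})$. By \eqref{5.4}, stopping occurs with probability
$O(n\exp(-cn^{0.36}))$, which is negligible. The event $\tau_{K_1n}\le3L$ is negligible too, by (A2), \eqref{5.4},
and the choice of $K_1$. Outside these two events, $T=Z_{K_1n}\hat D$, and we get the required bound.

\smallskip
\emph{Case 2: $n^{-0.49}<\Delta\le n^{-0.3}$.} Let $\Omega_k=E-E_*+h(\tau_k-2L)/L$. Whenever $\tau_k$ is within $K$ of
the support of $f_\alpha$, we have $\Delta/2\le\abs{\Omega_k}\le2\Delta$. Moreover,
\[
\hat f_k-\hat f_{k-1}=i\Omega_k\sigma_k\hat f_k+O(\nu\Delta^2)\qquad \Omega_k-\Omega_{k-1}=O(n^{-3/2})
\]
Put $Q_k=\sfX(i\hat f_k/\Omega_k)$, with $Q_k=0$ when $\hat f_k=0$. Then $\sigma_k\sfX(\hat f_k)=Q_{k-1}-Q_k$ up to a
small term. So Lemma~\ref{L6.2} applies to $T_k$ with $q=O(\nu/\Delta)$ and $\varkappa=O(n^{-0.01})$. In particular,
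the conditional mean of $\norm{T-1}^2$ is bounded. By \eqref{6.1}, this case has probability
$O(\exp(-cn^{0.02}))$, so it contributes less than the right side of \eqref{6.8}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Destroying the A.C.\ Spectrum} \lb{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now stack weak mirrors to get a nearly perfect one.

\begin{proposition} \lb{P7.1}
Let $I$ be admissible, let $\omega_n$ be as in Theorem~\ref{T1.2}, and let $0<\veps<1$. There is a finitely supported
potential on the descendants of $u_0$, with $V_{u_0}=0$ and $\abs{V_{u_k}}\le\omega_k$, such that
\begin{equation} \lb{7.1}
\bigl|\{E\in I\mid\abs{r_{u_0}(E)}<1-\veps\}\bigr|\le4\veps\abs{I}
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi=1$ on $[-1+\veps/2,1-\veps/2]$. We'll choose, in this order, $\lambda_0$ small and $\Lambda$, $A$, $j_0$
large. Let $n_j=K_1^j$ and
\[
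\lambda_j=\min\bigl(\lambda_0,\ C_1^{-1}A^{-1/2}n_j^{3/4}\omega_{n_{j+1}}\bigr)
\]
By \eqref{1.7} and monotonicity, $\sum\lambda_j^2=\infty$. So there is $j_1$ with
$\Lambda\le\sum_{j=j_0}^{j_1}\lambda_j^2\le\Lambda+1$.

For $j_0\le j\le j_1$, install the mirror with parameters $n_j,A,\lambda_j,\alpha_j$. The supports are disjoint, and
$\abs{V_{u_k}}\le\omega_k$ by \eqref{6.4}. Take the $\alpha_j$ independent and uniformly distributed in $[0,2\pi]$. They
are the same for all rays. Below, $\bbE$ denotes the average over both the ray and the phases, at fixed $E$.

Let $T^{(j)}$ be the matrix of the $j$th mirror. Let $D^{(j)}=\calD(E_j,\alpha_j)$, where $E_j$ is the center of the
cell that contains $E$ itself. Thus $D^{(j)}$ does not depend on the ray. Write $T^{\le j}$ and $D^{\le j}$ for the
products from $j_0$ to $j$, and $T$ and $D$ for the full products.

\smallskip
\emph{Step 1: $T$ is close to $D$.} Let $\bbE_j$ be the conditional expectation given $\calF_{n_j}$ and the earlier
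phases. For a random matrix $U$, write
\[
[U]_j=\bbE_j\norm{U}^2+\norm{\bbE_jU}
\]
Let $\epsilon_j$ stand for nonrandom quantities that are $O(n_j^{-1/20})$. Averaging over $\alpha_j$ removes the
off-diagonal entries of the model matrices. So Lemma~\ref{L6.1} and Proposition~\ref{P6.3} give
\begin{equation} \lb{7.2}
[T^{(j)}-1]_j+[D^{(j)}-1]_j\le C\lambda_j^2+\epsilon_j
\end{equation}

Put $\kappa_j=[T^{(j)}-D^{(j)}]_j$. It depends on the ray but not on the phases, and it also obeys the bound in
\eqref{7.2}. On average it is much smaller. Indeed, if $E_*=E_j$, then $\hat D$ and $D^{(j)}$ have the same mean
over $\alpha_j$, and they differ by at most $C\abs{\psi_{2n_j}}$. Here $\psi$ is computed with $E_*=E_j$, so
$\bbE\psi_{2n_j}^2=O(1/n_j)$ by \eqref{5.4}. If $E_*\ne E_j$, we use \eqref{6.7} for both matrices. Thus
\begin{equation} \lb{7.3}
\bbE\kappa_j\le C\lambda_j^2\,\bbP_E(E_*\ne E_j)+\epsilon_j
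\end{equation}
There are at most $Cn_j^{1/2}/A$ cells, so \eqref{6.1} implies
\begin{equation} \lb{7.4}
\int_I\bbP_E(E_*\ne E_j)\,dE\le C/A
\end{equation}

Take $j_0$ so large that $\sum_{j\ge j_0}\epsilon_j\le1/A$. By \eqref{7.2}, $\bbE\norm{D^{\le j}}^2\le Ce^{C\Lambda}$.
The difference $W_j=T^{\le j}-D^{\le j}$ obeys
\[
W_j=W_{j-1}+W_{j-1}(T^{(j)}-1)+D^{\le j-1}(T^{(j)}-D^{(j)})
\]
Expanding the square, we get
\[
\bbE_j\norm{W_j}^2\le(1+C\lambda_j^2+C\epsilon_j)\norm{W_{j-1}}^2+C\norm{D^{\le j-1}}^2\kappa_j
\]
Since $D^{\le j-1}$ and $\kappa_j$ are independent, \eqref{7.3} and \eqref{7.4} give
\begin{equation} \lb{7.5}
\int_I\bbE\norm{T-D}^2\,dE\le Ce^{C\Lambda}/A
\end{equation}

\smallskip
\emph{Step 2: $D$ is large.} Let $z_j=\abs{D^{(j)}_{12}/D^{(j)}_{11}}$. This number does not depend on $\alpha_j$, and
$\abs{D^{(j)}_{11}}^{-2}=1-z_j^2$. We can suppose that $z_j^2\le1/20$. We have
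\[
D^{\le j}_{11}=D^{\le j-1}_{11}D^{(j)}_{11}(1+ze^{-i\alpha_j})
\]
for some $z$ that is independent of $\alpha_j$ and obeys $\abs{z}\le z_j$. The mean of $\abs{1+ze^{-i\alpha}}^{-1}$ is
$\sum_k\binom{-1/2}{k}^2\abs{z}^{2k}\le1+\f14z_j^2+z_j^4$. Consequently,
\begin{equation} \lb{7.6}
\bbE\abs{D_{11}}^{-1}\le\exp\Bigl(-\tfrac15\sum_jz_j^2\Bigr)
\end{equation}

Say that $j$ is good for $E$ if $\abs{E-E_j}$ is at most $1-\veps$ times the half-length of the cell. Each $j$ is bad
on a fraction $\veps$ of $I$. By Markov's inequality, outside a subset of $I$ of measure $2\veps\abs{I}$, the sum of
$\lambda_j^2$ over good $j$ is at least $\Lambda/2$. If $\lambda_0$ is small, Lemma~\ref{L6.1} gives
$z_j^2\ge\lambda_j^2-\epsilon_j$ for good $j$. So outside that subset, $\bbE\abs{D_{11}}^{-1}\le2e^{-\Lambda/10}$.

\smallskip
\emph{Step 3: Conclusion.} Choose $R$ so that $\abs{D_{11}}\ge R$ and $\ch(r,D(0))\le3$ together imply
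$\abs{r}\ge1-\veps$. Regard $E$ as uniformly distributed in $I$. By Step~2, we can fix $\Lambda$ so that
$\abs{D_{11}}\ge R$ with probability at least $1-3\veps$. By \eqref{7.5} and the Schwarz inequality, we can then fix
$A$ so that
\[
\norm{D}\,\bigl(\bbE_E\norm{T-D}^2\bigr)^{1/2}\le1
\]
with probability at least $1-\veps$. When this holds, Theorem~\ref{T5.1} gives
\[
\ch(r_{u_0},D(0))\le\tfrac12(\sqrt2+1)^2<3
\]
By Fubini's theorem, \eqref{7.1} holds for some choice of the phases.
\end{proof}

It remains to repeat the construction at sparse depths, in the spirit of \cite{Si}.

\begin{proof}[Proof of Theorem~\ref{T1.2}]
All potentials in this proof obey $\abs{V_u}\le\omega_{\abs{u}}$. If $\mu$ is the spectral measure at $o$, let
\[
\mathcal A_I(V)=\int_I\min(1,w)\,dE=\inf_\varphi\Bigl[\int\varphi\,d\mu+\int_I(1-\varphi)\,dE\Bigr]
\]
where the infimum is over continuous $\varphi$ with $0\le\varphi\le1$. The second formula shows that $\mathcal A_I$
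is upper semicontinuous under pointwise convergence of $V$.

Let $V$ be supported in $\{\abs{u}\le R\}$, let $I$ be admissible, and let $i\ge1$. We claim that by changing $V$ at
finitely many points of $\{\abs{u}>R\}$, by at most $1/i$ at each, we can achieve $\mathcal A_I<1/i$.

To see this, apply Proposition~\ref{P7.1} at each $u$ with $\abs{u}=R$, using the bounds $\min(\omega_{R+k},1/i)$,
and let $\veps\to0$. Borel transforms of measures of bounded mass obey a uniform weak-$L^1$ bound. So all $M_u$ and
$S_u$ stay bounded in measure. Since
\[
1-\abs{r_u}^2=\f{4\Ima S_u\,\Ima s_u}{\abs{S_u-\bar s_u}^2}
\]
we get $\Ima S_u\to0$ in measure on $I$ when $\abs{u}=R$. By $\Ima M_u=\abs{M_u}^2\Ima S_u$ and \eqref{2.1}, this
propagates to the root in finitely many steps. So $w\to0$ in measure on $I$, proving the claim.

By Lemma~\ref{L5.2}, countably many admissible intervals cover almost all of the dispersive bands. List them as
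$I_1,I_2,\dots$, each repeated infinitely often. Starting from $V=0$, use the claim at step $i$ to get
$\mathcal A_{I_i}<1/i$. Then increase $R$ so that the ball of radius $R$ contains the support, and so that every
potential which agrees with ours on that ball obeys the same inequality. This is possible by semicontinuity. The
limiting potential tends to zero at infinity, and $w=0$ a.e.\ on the dispersive bands.

By \eqref{2.1}, all $M_u$ then have real boundary values a.e.\ on these bands. Each $G(u,u)$ is a finite continued
fraction in these functions, so it has real boundary values a.e.\ there too. Hence $J$ has no a.c.\ spectrum in a
dispersive band.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Which Bands Are Dispersive?} \lb{s8}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{T1.3}]
For neighbors $u,v$, let $m_{uv}$ be the $m$-function of the branch that starts at $v$ and leads away from $u$. Let
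$q_u$ be the degree of $u$. If $a$ is constant and $q_u,b_u$ depend only on the parity of $\abs{u}$, then $m_{uv}$
does not depend on $v$. So the transition probabilities out of $u$ are $1/(q_u-1)$, and no band is dispersive.

Conversely, suppose some band is not dispersive. Put
\[
\mu_{uv}=a_{uv}^2m_{uv}\qquad R_u=z-b_u+\sum_{v\sim u}\mu_{uv}\qquad \kappa_{uv}=a_{uv}^2m_{uv}m_{vu}
\]
Coefficient stripping says that $-1/m_{vu}=R_u-\mu_{uv}$. Equivalently,
\begin{equation} \lb{8.1}
\mu_{uv}=R_u\,\f{\kappa_{uv}}{\kappa_{uv}-1}
\end{equation}
Since $q_u\ge3$, any two edges at $u$ are both continuations of a third. So on our band,
$\Ima\mu_{uv}=c_{uv}\Ima R_u$ with constants $c_{uv}\in(0,1)$. From
$\Ima m_{vu}=\abs{m_{vu}}^2(1-c_{uv})\Ima R_u$, we see that
\begin{equation} \lb{8.2}
\abs{\kappa_{uv}}^2=k_{uv}\equiv\f{c_{uv}c_{vu}}{(1-c_{uv})(1-c_{vu})}
\end{equation}
is constant as well. With stars as in Section~\ref{s2}, it follows that
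\begin{equation} \lb{8.3}
\mu_{uv}^*=R_u^*\,\f{k_{uv}}{k_{uv}-\kappa_{uv}}\qquad \mu_{uv}-\mu_{uv}^*=c_{uv}(R_u-R_u^*)
\end{equation}

All these functions are algebraic, so we can continue the identities along a path in $\bbC_+$ that goes to
$i\infty$. There $R_u\sim z$ and $\kappa_{uv}\sim a_{uv}^2/z^2$. The first identity in \eqref{8.3}, together with
$R_u^*=z-b_u+\sum_v\mu_{uv}^*$, shows that $\mu_{uv}^*\sim R_u^*\sim-z/(q_u-1)$. The second then gives
$c_{uv}=1/q_u$, so $k_{uv}^{-1}=(q_u-1)(q_v-1)$.

Therefore the quantity
\begin{equation} \lb{8.4}
\mu_{uv}-\mu_{uv}^*+R_u^*=-R_u\,\f{\kappa_{uv}}{1-\kappa_{uv}}-R_u^*\,\f{\kappa_{uv}}{k_{uv}-\kappa_{uv}}
\end{equation}
is the same for all neighbors $v$ of $u$. It is asymptotic to $a_{uv}^2(q_v-2)/z$. By hypothesis, one of $a$ and $q$
is constant, so neither $a_{uv}$ nor $q_v$ depends on $v$.

The right side of \eqref{8.4} is now one and the same function of $\kappa_{uv}$ for all $v$. Its derivative for small
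$\kappa$ is asymptotic to $(q_v-2)z$, so it is one-one near $\kappa=0$ when $z$ is large. Hence $\kappa_{uv}$ does
not depend on $v$, and by \eqref{8.1}, neither does $m_{uv}$. Since $m_{uv}=-z^{-1}-b_vz^{-2}+O(z^{-3})$, all
neighbors of $u$ have the same $b_v$. As $u$ is arbitrary, $a$ is constant, and $q_u$ and $b_u$ depend only on the
parity of $\abs{u}$.
\end{proof}

\end{document}
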